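\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PB}{\mathrm{PB}}\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

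\begin{document}
\title{Zariski denseness of colored Jones braid representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the denseness theorems of Freedman--Larsen--Wang and Kuperberg from
the Jones representations of braid groups to the colored Jones
representations. For every strand color $c$, these representations are jointly
Zariski dense when the parameter $t$ is not a root of unity, when it has odd
order, and when it has even order at least $7c(c+1)$. In particular, every
non-abelian anyon of the $\SU(2)$ theory at odd level braids densely. For
strands of different colors, the pure braid group is Zariski dense when $t$ is
not a root of unity or has prime order. Composite odd orders are treated with
the Hodge gradings of two Galois conjugates of the representation.
\end{abstract}
\maketitle

\section{Introduction}

The colored Jones polynomial comes with representations $X(n\cdot c,d,t)$ of the
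braid group $B_n$, where each of the $n$ strands has color $c$ and the color at
infinity is $d$. This article asks how large their images are. For $c=1$ the
answer is known. Freedman, Larsen, and Wang \cite{FLW} found the closures at
principal roots of unity. Kuperberg \cite{Ku} proved Zariski denseness for every
$t$ whose order is not $1,2,3,4,6$, apart from one initial case at order $10$.
For higher colors, Kuperberg and Ming \cite{KM} proved Zariski denseness when $t$
is transcendental, and irreducibility when $t$ has prime order.

Let $r$ be the order of $t$, with $r=\infty$ if $t$ is not a root of unity. We
prove the following.

\begin{theorem}\label{th:main}
Let $n\ge1$ and $1\le c\le r-2$. Suppose that $r=\infty$, or that $r$ is odd, or
that $r\ge 7c(c+1)$. Then $B_n$ is complex Zariski dense in
\[\prod_d \SL\bigl(X(n\cdot c,d,t)\bigr),\]
where $d$ runs over all colors for which the space is non-zero.
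\end{theorem}

Thus each color has only finitely many exceptional parameters $t$, and no odd
order $r\ge3$ is exceptional for any color.

\begin{theorem}\label{th:mixed}
Suppose that $r=\infty$ or that $r\ge5$ is prime, and let
$1\le c_1,\dots,c_n\le r-3$. Then the pure braid group $\PB_n$ is complex Zariski
dense in $\prod_d\SL(X(c_1,\dots,c_n,d,t))$.
\end{theorem}

\begin{corollary}\label{c:unitary}
If $t=\exp(\pm2\pi i/r)$ in either theorem, then the image is dense in the
compact group $\prod_d\PU(X)$ in the analytic topology.
\end{corollary}

Neither theorem survives the removal of its hypothesis on $r$. In
Section~\ref{s:other} we show that Theorem~\ref{th:main} fails at $r=10c$ for
every $c$, and that Theorem~\ref{th:mixed} fails at $r=15$. We do not classify
the exceptions at even $r<7c(c+1)$, nor those for unequal colors at composite
$r$.

There are several related results. Larsen, Rowell, and Wang \cite{LRW} study
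generators with three eigenvalues, which bears on $c=2$. Koberda and
Santharoubane \cite{KS} prove irreducibility at all levels when one color is $1$.
Detcherry, Godfard, and Santharoubane \cite{DGS} prove denseness with arbitrary
colors at prime $r$, for surfaces of genus at least $3$ and in many cases of
genus $1$ and $2$.

Our induction on $n$, in which joint denseness is carried along by Hall's lemma,
follows \cite{Ku}. The main difficulty is the case $n=3$ when $r$ is composite.
The dimension is then unbounded and Dehn twists have repeated eigenvalues, so
even irreducibility is unclear. We replace the twists by Hodge gradings. These
were constructed and computed by Godfard \cite{Go1,Go2} and, in a motivic
setting, by Belkale, Fakhruddin, and Mukhopadhyay \cite{BFM}. Both works point to
applications to monodromy. That Hodge gradings normalize the monodromy group is a
principle of Deligne and Andr\'e \cite{De,An}. The new step is to replace $t$ by
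$t^2,t^4,t^8,\dots$. The first non-constant grading that appears has
multiplicities $(1,\dots,1,m)$, and the next one separates the remaining block
well enough to force irreducibility.

Generating a Lie algebra from Casimir operators is in the spirit of Marin
\cite{Ma}, and reduction modulo $t-1$ is familiar from Gilmer and Masbaum
\cite{GM}. The odd case of Theorem~\ref{th:main} depends on Godfard's theorem,
quoted as Theorem~\ref{th:godfard}. The other cases use no Hodge theory.

\section{Definitions for the main results}

\subsection{Geometry}
Let a group $\Gamma$ act on vector spaces $V_1,\dots,V_\ell$. We write
$\g(V_1\oplus\dots\oplus V_\ell)$ for the Lie algebra of the complex Zariski
closure of the group generated by $\Gamma$ and by the scalars on each summand. We
say that $\Gamma$ is \emph{dense} in $\prod\SL(V_i)$ if its image meets this group
in a Zariski dense subgroup. By taking commutators, this is equivalent to
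$\g=\bigoplus\gl(V_i)$.

Two representations $V$ and $V'$ are \emph{equivalent} if $V'$ is isomorphic to
$V\otimes\psi$ or to $V^*\otimes\psi$ for a character $\psi$. In the second case
they are \emph{dual}. A dense representation of dimension at least $3$ is not
self-dual.

\subsection{Quantum algebra}
Assume $r\ge3$ and put $k=r-2$. A \emph{color} is an integer $0\le a\le k$. An
\emph{interval} is a set of colors $\{m,m+2,\dots,m'\}$, and the colors $m$ and
$m+2$ are \emph{adjacent}. The fusion product of two colors is the interval
\[a\otimes b=\{|a-b|,\ |a-b|+2,\ \dots,\ \min(a+b,\,2k-a-b)\}.\]
For a set $S$ of colors, $a\otimes S$ is the union of the $a\otimes m$ with
$m\in S$.

The space $X(c_1,\dots,c_n,d,t)$ is the reduced Kauffman skein space with clasps
of these colors, as in \cite{Ku,KL}. We usually omit $t$, and $n\cdot c$ stands
for $n$ copies of $c$. The group $\PB_n$ acts on this space, and so does $B_n$ if
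the $c_i$ are equal. Up to scalars the action does not depend on the choice of
$t^{1/4}$. Field automorphisms of $\C$ preserve Zariski denseness, so for finite
$r$ the choice of primitive root $t$ is immaterial.

\section{The tools}\label{s:tools}

The first two lemmas are known.

\begin{lemma}[Diagonal]\label{l:diag}
Suppose that $\Gamma$ is dense in each $\SL(V_i)$, and that no two $V_i$ of
dimension at least $2$ are equivalent. Then $\Gamma$ is dense in
$\prod\SL(V_i)$.
\end{lemma}

\begin{lemma}[Transvection]\label{l:trans}
If an irreducible Lie algebra $\n\subseteq\gl(V)$ contains a nilpotent operator of
rank one, then $[\n,\n]$ is $\fsl(V)$ or $\fsp(V)$.
\end{lemma}

The next two lemmas produce such an operator from a grading. In both,
$\n\subseteq\gl(V)$ is an irreducible Lie algebra containing the scalars.

\begin{lemma}[Gap]\label{l:gap}
Let $\n$ contain $h=\diag(h_0,\dots,h_\ell)$ with $h_0<\dots<h_\ell$, and let
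$T=\diag(T_0,\dots,T_\ell)$ normalize $\n$. Suppose that $(i,j)=(1,0)$ is the only
solution of
\[h_i-h_j=h_1-h_0,\qquad T_i/T_j=T_1/T_0 .\]
Then $\n=\gl(V)$.
\end{lemma}

\begin{lemma}[Plateau]\label{l:plateau}
Let $\n$ contain a diagonalizable $h$ whose eigenvalues are two or more
consecutive integers. If the least eigenvalue is multiple and all others are
simple, then $\n=\gl(V)$.
\end{lemma}

The gradings will come from Hodge theory. The \emph{Hodge grading} at a point of
a variation of Hodge structure is the operator that multiplies $V^{p,q}$ by $p$.

\begin{lemma}[Fixed part]\label{l:fixed}
Let $V$ be a fiber of a polarizable complex variation of Hodge structure on a
compact connected Riemann surface. Let $\g$ be the Lie algebra of the Zariski
closure of its monodromy. Let $h$ and $\tilde h$ be the Hodge gradings at two
points, transported to $V$ along any paths. Then $[h,\g]\subseteq\g$ and
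$h-\tilde h\in\g$.
\end{lemma}

The last tool is the commutator argument from Frobenius's proof of Jordan's
theorem.

\begin{lemma}[Small element]\label{l:small}
Let $\Gamma\subseteq\PU(N)$ act irreducibly on $\fsl(N,\C)$. If a non-trivial
element of $\Gamma$ has a unitary lift $g$ with $\|g-1\|<1/2$ in operator norm,
then $\Gamma$ is infinite.
\end{lemma}

\section{Proofs of the tools}

Lemma~\ref{l:diag} is P.~Hall's lemma on subdirect products, in the form proved
in \cite{Ku}, together with the description of the automorphisms of $\PGL(N,\C)$.
Lemma~\ref{l:trans} is a case of \cite[Theorem 1.4]{Ka}.

\begin{proof}[Proof of Lemma~\ref{l:gap}]
Grade $\n$ by $\ad h$, and let $v_0,\dots,v_\ell$ be the basis. By irreducibility
and the Poincar\'e--Birkhoff--Witt theorem, $V=U(\n_{>0})v_0$. Hence some
$Z\in\n$ of degree $h_1-h_0$ sends $v_0$ to $v_1$. The component of $Z$ on which
$\Ad T$ has eigenvalue $T_1/T_0$ lies in $\n$. By hypothesis it is the matrix unit
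$E_{10}$, so Lemma~\ref{l:trans} applies.

If $[\n,\n]=\fsp(V)$, then $h$ and $T$ preserve the symplectic form up to scalars,
and the form pairs $v_i$ with $v_{\ell-i}$. Then $(\ell,\ell-1)$ is a solution. So
$\ell=1$, and $\fsp(V)=\fsl(V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:plateau}]
Grade $\n$ by $\ad h$, and let $F$ be the lowest eigenspace. As above, $F$ is an
irreducible $\n_0$-module and $\n_1F$ is the next eigenspace. Choose $Z\in\n_1$
with $ZF\ne0$. Since $\dim F\ge2$, we have $[\n_0,\n_0]F=F$. So there is
$Y\in[\n_0,\n_0]$ with $ZY\neq0$. Now $Y$ vanishes on every one-dimensional
eigenspace of $h$. Hence $[Z,Y]=ZY$ is nilpotent of rank one. The multiplicities
of $h$ are not symmetric, which excludes $\fsp(V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:fixed}]
The monodromy is semisimple \cite{De}. So the identity component $G$ of its
closure is reductive, and is the pointwise stabilizer of its tensor invariants.
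After passing to a finite cover, we may assume that the monodromy lies in $G$.

By the theorem of the fixed part \cite{De,Sc}, the $G$-invariants in any tensor
space form a constant sub-Hodge structure. Thus $h$ and $\tilde h$ preserve these
invariants and agree on them. It follows that $e^{zh}$ normalizes $G$ and that
$e^{zh}e^{-z\tilde h}\in G$ for all $z\in\C$. Differentiate at $z=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:small}]
Suppose that $\Gamma$ is finite, and choose $g$ with $\epsilon=\|g-1\|$ minimal.
For a conjugate $g'$ of $g$, the group commutator is within
$2\epsilon^2<\epsilon$ of $1$. So it is a scalar $\lambda$. The spectrum of $g'$
is invariant under multiplication by $\lambda$ and lies in an open half circle, so
$\lambda=1$. The traceless parts of the conjugates of $g$ therefore span a
non-zero commutative invariant subspace of $\fsl(N,\C)$. This is a contradiction.
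\end{proof}

\section{Quantum algebra}

\subsection{Standard facts}
We use the following from recoupling theory \cite{KL}.

The space $X(a,b,e)$ is a line if $e\in a\otimes b$, and is zero otherwise.
Cutting along a curve splits a skein space as a sum of tensor products, indexed by
the color $e$ of the curve. The full twist of the enclosed strands acts on the
summand $e$ by $\theta_e/\prod\theta_{c_i}$, where the product is over those
strands and
\[\theta_e=t^{e(e+2)/4}.\]

For finite $r$ the color $k$ is invertible. Hence replacing $c$ by $k-c$, and $d$
by $k-d$ when $n$ is odd, changes $X(n\cdot c,d)$ only by a character.

A \emph{four-point space} $X(c_1,c_2,c_3,d)$ has a basis $v$ indexed by the color
around strands $1,2$, and a basis $w$ indexed by the color around strands $2,3$.
We order each basis by color. Let $T,\tilde T$ be the twists along these two
curves. Let $x,\tilde x$ be the operators that insert a loop of color $1$ along
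them. Then $x$ is diagonal in $v$, with eigenvalue $-t^{(m+1)/2}-t^{-(m+1)/2}$ at
color $m$, and $\tilde x$ is tridiagonal in $v$. The two entries of $\tilde x$
joining the colors $m$ and $m+2$ have product
\begin{equation}\label{e:tri}
(t^{1/2}-t^{-1/2})^4\,\frac{\Pi(c_1,c_2)\,\Pi(c_3,d)}{[m+1][m+2]^2[m+3]},
\end{equation}
where $[i]$ is the quantum integer and
\[\Pi(a,b)=\Bigl[\tfrac{a+b+m}2+2\Bigr]\Bigl[\tfrac{m+a-b}2+1\Bigr]
\Bigl[\tfrac{m-a+b}2+1\Bigr]\Bigl[\tfrac{a+b-m}2\Bigr].\]
See \cite{MP}. Every argument here lies strictly between $0$ and $r$, so these
entries are non-zero. The same statements hold with the two curves exchanged.

\begin{lemma}\label{l:unc}
The following hold in a four-point space, and in its dual with the dual bases.
\begin{enumerate}
\item Every $w$-vector has a non-zero coordinate at the last $v$-vector. No proper
non-zero subspace is spanned both by $v$-vectors and by $w$-vectors.
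\item A non-zero vector with at most $g$ non-zero $v$-coordinates has a non-zero
coordinate at one of the last $g$ $w$-vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
An eigenvector of a tridiagonal matrix with non-zero off-diagonal entries has a
non-zero last coordinate. Applied to $\tilde x$, this gives the first claim.
Applied to its transpose, it shows that the last $v$-vector involves every
$w$-vector. The rest of (1) follows.

If $z$ violated (2), the last non-zero $w$-coordinates of $z,xz,\dots,x^gz$ would
occur at strictly increasing positions. These $g+1$ vectors would be independent,
yet they lie in the span of at most $g$ $v$-vectors.
\end{proof}

\subsection{Rows}
In this subsection $k\ge3$ and $1\le c_i\le k-1$. For $V=X(c_1,\dots,c_n,d)$,
cutting around the first $n-1$ strands gives
\[V=\bigoplus_{e\in E}V_e,\qquad V_e=X(c_1,\dots,c_{n-1},e).\]
We call the non-zero summands the \emph{left rows}, or just the \emph{rows}.
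Cutting around the last $n-1$ strands gives the \emph{right rows}.

\begin{lemma}\label{l:rows}
\begin{enumerate}
\item If $S$ is an interval and $1\le c\le k-1$, then $c\otimes S$ is an interval.
Any two adjacent colors in it lie in $c\otimes m$ for a single $m\in S$.
\item For $n\ge3$, no proper non-zero subspace of $V$ is a sum of left rows and
also a sum of right rows.
\item For $n\ge4$, adjacent rows are not both one-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The intervals $c\otimes m$ and $c\otimes(m+2)$ share the color $|m+1-c|+1$. So
$c\otimes S$ is an interval. If it contains $e$ and $e+2$, then the intervals $S$,
$c\otimes e$, and $c\otimes(e+2)$ meet pairwise. They therefore have a common
element.

(2) By (1), $E$ is an interval. Write
\[V=\bigoplus_m X(c_2,\dots,c_{n-1},m)\otimes X(c_1,m,c_n,d).\]
The two kinds of rows cut out the two bases of the second factor. By
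Lemma~\ref{l:unc}(1), a subspace as in the statement contains all or none of the
left rows that meet a given summand $m$. By (1), any two adjacent rows meet a
common summand.

(3) The interval $S=c_1\otimes\dots\otimes c_{n-2}$ has at least two elements.
Given rows $e$ and $e+2$, choose $m\in S$ with $e,e+2\in c_{n-1}\otimes m$, and
choose $m'\in S$ adjacent to $m$. The endpoints of $c_{n-1}\otimes m'$ differ by at
most $2$ from those of $c_{n-1}\otimes m$. So this interval contains $e$ or $e+2$,
and the corresponding row has dimension at least $2$.
\end{proof}

Now let all strands have color $c$, with $1\le c<k/2$, and put
$\ell_n=\min(nc,k)$. By induction on $n\ge2$, the space $X(n\cdot c,d)$ is non-zero
exactly when $d\le\ell_n$ and $d\equiv nc\pmod 2$. For $n\ge3$ its rows form the
interval
\[E_n(d)=\{|c-d|,\ \dots,\ \min(c+d,\ 2k-c-d,\ (n-1)c)\}.\]
We write $E_3(d)=\{2a,2a+2,\dots,2b-2\}$, so that $\dim X(3\cdot c,d)=b-a$. Here
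\begin{equation}\label{e:ab}
a=\frac{|c-d|}2,\qquad
b=\begin{cases}c+1-a&d\le c,\\ \min(c+1,\ k+1-c-a)&d\ge c,\end{cases}
\qquad a+2b\le r.
\end{equation}

\begin{lemma}\label{l:dim}
Let $n\ge3$ and $1\le c<k/2$, and consider only non-zero spaces.
\begin{enumerate}
\item The interval $E_n(d)$ determines $d$.
\item If $\dim X(n\cdot c,d)=1$, then $d=\ell_n$ or $(n,d)=(3,0)$.
\item If $n\ge4$, at most one row is one-dimensional, and adjacent rows are not
both two-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $d<d'$ give the same lower end, then $d+d'=2c$. The upper end for $d$ is
then $c+d$. This is less than each of $c+d'$, $2k-c-d'$, and $(n-1)c$.

(2) If $0<d<\ell_n$, then $E_n(d)$ contains $|c-d|$ and $|c-d|+2$. If $d=0$ and
$n\ge4$, the space is $X((n-1)\cdot c,c)$, and $0<c<\ell_{n-1}$.

(3) By (2), a one-dimensional row has $e=\ell_{n-1}$, or else $n=4$ and $e=0$. If
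$0\in E_4(d)$, then $d=c$ and the top row is $2c<\ell_3$. This proves the first
claim.

For $n=4$, formula \eqref{e:ab} shows that the dimension of $V_e$ strictly
increases up to $e=c$ and strictly decreases afterwards. For $n\ge5$, a row with
$0<e<\ell_{n-1}$ has at least two rows of its own. By the first claim it has
dimension at least $3$. Finally, $0$ and $\ell_{n-1}\ge3$ are not adjacent.
\end{proof}

\subsection{Hodge gradings}
Let $r$ be odd. For $s$ prime to $r$, put $f(i)=\lfloor is/r\rfloor$.

\begin{theorem}[Godfard {\cite[Theorem 3.21 and Section 4]{Go2}}]\label{th:godfard}
Let $0<s<r$ be odd and prime to $r$, and let $t=e^{2\pi is/r}$. View the genus zero
spaces $X$ as flat bundles on the compact moduli orbifolds of twisted stable
curves. They carry polarizable complex variations of Hodge structure, compatible
with splitting at the boundary.

The Hodge polynomial of $X(c_1,\dots,c_n)$ is the coefficient of $\la0\ra$ in
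$\la c_1\ra\cdots\la c_n\ra$. The product is taken in the commutative ring with
$\Z[y^{\pm1}]$-basis $\la0\ra=1,\la1\ra,\dots,\la k\ra$ defined by
\[\la1\ra\la m\ra=\la m+1\ra+y^{f(m+1)-f(m)}\la m-1\ra,\qquad
\la-1\ra=\la k+1\ra=0.\]
\end{theorem}

Godfard uses two variables, one for each Hodge index. We have set one of them
equal to $1$, which affects a grading only by a sign and a constant.

\begin{lemma}\label{l:ring}
Put $F(i)=f(1)+\dots+f(i)$, with $F(0)=F(-1)=0$. Then
$\la\alpha\ra\la\beta\ra=\sum_{\gamma\in\alpha\otimes\beta}
y^{\varepsilon(\alpha,\beta;\gamma)}\la\gamma\ra$, where
$\sigma=(\alpha+\beta+\gamma)/2$ and
\[\varepsilon(\alpha,\beta;\gamma)=F(\sigma+1)+F(\sigma-\alpha)+F(\sigma-\beta)
+F(\sigma-\gamma)-F(\alpha)-F(\beta)-F(\gamma+1).\]
\end{lemma}

\begin{proof}
The formula is correct for $\alpha=0,1$. By induction on $\alpha$, it is enough to
check that the product it defines satisfies
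$(\la1\ra\la\alpha\ra)\la\beta\ra=\la1\ra(\la\alpha\ra\la\beta\ra)$. We compare
the coefficients of $\la\gamma\ra$. Put
\[A=\tfrac{\beta+\gamma-\alpha+1}2,\qquad B=\tfrac{\alpha+\gamma-\beta+1}2,\qquad
C=\tfrac{\alpha+\beta-\gamma+1}2.\]
Both coefficients vanish unless $A,B,C$ are non-negative integers with sum at most
$r$. Let $\kappa(i,j)=f(i+j)-f(i)-f(j)\in\{0,1\}$. After removing a common power of
$y$, the two coefficients are
\[y^{\kappa(B,C)}+y^{\kappa(A,B+C)}\qquad\text{and}\qquad
y^{\kappa(A,B)}+y^{\kappa(A+B,C)},\]
except that a term $y^{\kappa(i,j)}$ is absent when $ij=0$ or $i+j=r$.

The two pairs of exponents have the same sum, so the displayed expressions agree.
If one of $A,B,C$ is zero, each side loses one term $y^0$. If none is zero and
$A+B+C=r$, each side loses one term $y^1$.
\end{proof}

Let $V=X(3\cdot c,d)$ with $1\le c<k/2$. Index both bases by half the color, so
that they are $v_j$ and $w_j$ with $a\le j\le b-1$. For a function $p$ of $j$,
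write $\Delta p(u)=p(u)-p(u-1)$, where $a<u<b$. Define $p_s$, up to a constant, by
\begin{equation}\label{e:delta}
\Delta p_s(u)=2+\sum_{\lambda\in(0,\,a,\,b,\,a+b)}
\bigl(f(u+\lambda)+f(u-\lambda)\bigr)-f(2u-1)-2f(2u)-f(2u+1).
\end{equation}
Let $h_s$ and $\tilde h_s$ be the operators with eigenvalue $p_s(j)$ on $v_j$ and
on $w_j$ respectively.

\begin{lemma}\label{l:hodge}
Let $t$ have odd order $r$, and let $s$ be any integer prime to $r$. Then $h_s$
normalizes $\g(V)$, and $h_s-\tilde h_s\in\g(V)$. The same holds for the direct sum
of two such spaces.
\end{lemma}

\begin{proof}
First take $s$ and $t$ as in Theorem~\ref{th:godfard}. At the boundary point where
strands $1$ and $2$ collide, the line of $v_j$ has Hodge degree
$\varepsilon(c,c;2j)+\varepsilon(2j,c;d)$, up to a constant. Use
Lemma~\ref{l:ring} and the identity $f(-i)=-1-f(i)$ for $r\nmid i$. The successive
differences of this degree are given by \eqref{e:delta}, with $\lambda$ running
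over
\[0,\qquad c+1,\qquad (c-d)/2,\qquad (c+d)/2+1 .\]
By \eqref{e:ab}, these four numbers are $0,a,b,a+b$ up to order, signs, and
multiples of $r$. Such changes do not affect $f(u+\lambda)+f(u-\lambda)$. So $h_s$
is the Hodge grading at this point. Likewise $\tilde h_s$ is the grading where
strands $2$ and $3$ collide.

Pull back to a compact Riemann surface that covers the moduli orbifold. Its
monodromy has finite index, so the Lie algebra is unchanged, and
Lemma~\ref{l:fixed} gives the claim for this $t$.

The operators $h_s$ and $\tilde h_s$ have rational eigenvalues on Galois
equivariant bases. Hence the claim holds for every $t$ of order $r$. Finally,
\eqref{e:delta} is unchanged by $s\mapsto s+r$ and changes sign under
$s\mapsto-s$. This covers all $s$.
\end{proof}

We need one counting identity to evaluate \eqref{e:delta}. For a real number
$H\notin\Z$, let $\chi_H(z)$ be $1$ if $z>H$ and $0$ otherwise, and put
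\[P_H(u)=\chi_H(2u-1)+2\chi_H(2u)+\chi_H(2u+1).\]
Sort the indices $a,\dots,b-1$ by increasing $|2j+1-H|$. Let
$\rk(j)\in\{0,\dots,b-a-1\}$ be the position of $j$. Counting the closer indices on
each side of $j$ gives
\[\rk(j)=\sum_{i=2j+2}^{j+b}(1-\chi_H(i))+\sum_{i=j+a+1}^{2j}\chi_H(i).\]
Therefore
\begin{equation}\label{e:rank}
-\Delta\rk(u)=1+\chi_H(u+a)+\chi_H(u+b)-P_H(u).
\end{equation}

\section{Proof of the main results}

By Lemma~\ref{l:diag}, each theorem amounts to two assertions. Each space is dense,
and spaces of dimension at least $2$ with different $d$ are inequivalent. We prove
both together by induction on $n$. They are vacuous for $n\le2$.

In Theorem~\ref{th:main} we may assume $1\le c<k/2$. This is automatic when
$r\ge7c(c+1)$. When $r$ is odd we may replace $c$ by $k-c$, and $c=0$ is trivial.

In the next two subsections $V=X(3\cdot c,d)$ has dimension $N=b-a\ge2$, and
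$Tv_j=t^{j(j+1)}v_j$ up to a scalar. We will use the following remark. Suppose that
$V$ and $V'$ are dense and equivalent. Then $\g(V\oplus V')$ is, modulo its center,
the graph of the induced isomorphism. If $h\oplus h'$ normalizes this graph, the
isomorphism must take $h$ to $h'$ modulo scalars.

\subsection{Three strands, with $r=\infty$ or $r\ge7c(c+1)$}\label{s:large}
Let $C$ and $\tilde C$ have eigenvalue $j(j+1)$ on $v_j$ and on $w_j$
respectively. By Lemma~\ref{l:unc}(1) they act irreducibly. The gaps between
consecutive eigenvalues are $2(a+1),\dots,2(b-1)$, which increase strictly. By
Lemma~\ref{l:gap}, the operators $C$, $\tilde C$ and the scalars generate
$\gl(V)$.

The eigenvalues of $\ad C$ are integers of absolute value at most $c(c+1)<r/2$. So
$\ad C$ is a polynomial in $\Ad T$, and likewise $\ad\tilde C$ is a polynomial in
$\Ad\tilde T$. Every $B_3$-invariant subspace of $\fsl(V)$ is therefore an ideal,
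and $\fsl(V)$ is irreducible under $B_3$.

The projective image is infinite. For $r=\infty$, the twist $T$ has infinite order.
For finite $r$, take $t=e^{2\pi i/r}$, where the representation is unitary. The
spectrum of $T$ lies in an arc of length $2\pi/7$, and $\pi/7<1/2$, so
Lemma~\ref{l:small} applies. Thus $\g(V)=\gl(V)$.

If $V'$ is equivalent to $V$, then $C\oplus C'$ normalizes $\g(V\oplus V')$ for the
same reason. So $C$ and $C'$ have the same set of gaps. Hence $(a,b)=(a',b')$, and
$d=d'$ by Lemma~\ref{l:dim}(1).

\subsection{Three strands, with $r$ odd}
By Lemma~\ref{l:hodge}, the span $\n$ of $\g(V)$ and all the $h_s$ is a Lie
algebra. It contains every $\tilde h_s$, it is normalized by $T$, and
$[\n,\n]\subseteq\g(V)$. So denseness will follow from $\n=\gl(V)$.

\medskip\noindent\emph{The first non-constant grading.}
Put $D=a+2b-1$, so that $3\le D<r$. Every argument of $f$ in \eqref{e:delta} is
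non-zero and has absolute value at most $D$. Hence $p_s$ is constant when
$0<s<r/D$. From now on $s$ is the least power of $2$ with $s>r/D$, and $H=r/s$.
Then
\[H<D<2H,\qquad H\notin\Z,\qquad r\in2H\Z,\qquad f(i)=\lfloor i/H\rfloor .\]
Since $b-1<H$, we have $f(u)=f(u-a)=0$ and $f(u-b)=f(u-a-b)=-1$. By
\eqref{e:rank},
\begin{align*}
\Delta p_s(u)&=\chi_H(u+a)+\chi_H(u+b)+\chi_H(u+a+b)-P_H(u)\\
&=-\Delta\rk(u)-\bigl(1-\chi_H(u+a+b)\bigr).
\end{align*}
The inequality $u+a+b>H$ holds for exactly the last
\[g=\min(N-1,\ D-\lfloor H\rfloor)\ge1\]
values of $u$. For the other values of $u$ we have $u+b<H$, so $\rk(j)=b-1-j$ for
all $j\le u$. Therefore, up to a constant,
\begin{equation}\label{e:first}
p_s(j)=-\min(\rk(j),\,g).
\end{equation}
If $g<N-1$, then $p_s$ equals $-g$ on $I=\{a,\dots,b-1-g\}$. On the last $g$
indices it takes each of the values $0,-1,\dots,1-g$ once.

\medskip\noindent\emph{The case $g<N-1$.}
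We claim that $p_{2s}$ takes each value at most $g$ times on $I$. Put
\[H'=H/2,\qquad b'=H-a-b,\qquad \beta=b-H'.\]
The differences of $p_{2s}$ within $I$ are indexed by the integers $a<u<b'$. They
are given by \eqref{e:delta} with $f(z)=\lfloor z/H'\rfloor$. The sum
$f(u+\lambda)+f(u-\lambda)$ is unchanged by $\lambda\mapsto H-\lambda$. So we may
replace $b$ and $a+b$ by $a+b'$ and $b'$. Since $a+2b'=2H-D-1<2H'-1$, the same
evaluation as before gives
\begin{equation}\label{e:second}
\Delta p_{2s}(u)=\chi_{H'}(u+a)+\chi_{H'}(u+b')+\chi_{H'}(u+a+b')-P_{H'}(u).
\end{equation}
The third term is $1$ exactly when $u>\beta$, and the second exactly when
$u>a+\beta$. Also $H>D-g$, so
\[\beta<(g+1-a)/2.\]

Suppose that $g=1$. Then $\beta<1$, so the second and third terms are both $1$.
Moreover $u+b-1\ge a+b>H'$. Hence \eqref{e:second} is the right side of
\eqref{e:rank} for the data $(a,b-1,H')$, and $p_{2s}$ is injective on $I$.

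Suppose that $g\ge2$. Call $j$ \emph{low} if $2j+1<H'$, and \emph{high} otherwise.
Between two high indices $P_{H'}=4$, so $p_{2s}$ strictly decreases. Between two
low indices $P_{H'}=0$, so $p_{2s}$ does not decrease, and it strictly increases
when $u>\beta$. A value is therefore taken by at most one high index, and by at
most $\max(1,\nu)$ low indices, where
\[\nu=\#\{j: a\le j<\beta\}.\]
The bound on $\beta$ gives $\nu\le g-1$ unless $(g,a)=(2,0)$. In that case
$\nu\le2$. Also $\chi_{H'}(u)=0$, and the second and third terms of
\eqref{e:second} are equal. Thus $p_{2s}(j)\equiv\chi_{H'}(2j+1)$ modulo $2$, up to
a constant, and no low index shares a value with a high one. This proves the claim.

Now let $U\ne0$ be an $\n$-invariant subspace. It contains a joint eigenvector of
$h_s$ and $h_{2s}$. By the claim, this vector has at most $g$ non-zero
$v$-coordinates. By Lemma~\ref{l:unc}(2), it has a non-zero coordinate at one of
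the last $g$ vectors $w_j$. That $w_j$ spans an eigenspace of $\tilde h_s$, so
$w_j\in U$. Since $v_{b-1}$ spans an eigenspace of $h_s$, Lemma~\ref{l:unc}(1) now
gives $v_{b-1}\in U$.

The same argument in $V^*$ shows that if $U\ne V$, its annihilator contains
$v_{b-1}^*$. This is absurd, so $\n$ is irreducible. By \eqref{e:first} and
Lemma~\ref{l:plateau}, $\n=\gl(V)$.

\medskip\noindent\emph{The case $g=N-1$.}
Now $h_s$ and $\tilde h_s$ have simple spectrum, so $\n$ is irreducible by
Lemma~\ref{l:unc}(1). Let $j_i$ be the index with $\rk(j_i)=i$. Put
\[\delta_i=\tfrac12|2j_i+1-H|,\qquad \alpha_i=\delta_i^2-\delta_{i-1}^2,\qquad
L_i=j_i-j_{i-1}.\]
The ratio of the eigenvalues of $T$ at $j_i$ and $j_{i-1}$ is $t^{\rho_i}$, where
\[\rho_i=j_i(j_i+1)-j_{i-1}(j_{i-1}+1)=\alpha_i+HL_i .\]
We have $0<\delta_i-\delta_{i-1}\le1$ and $\delta_i<H/2$, so $0<\alpha_i<H$. Since
$r\in2H\Z$, the residue of $\rho_i$ modulo $r$ determines both $\alpha_i$ and the
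parity of $L_i$.

Clearly $L_1=\pm1$. We claim that
\begin{equation}\label{e:odd}
i\ge2\text{ and }L_i\text{ odd}\quad\Longrightarrow\quad\alpha_i>\alpha_1 .
\end{equation}
Since $\delta_i+\delta_{i-1}>\delta_1+\delta_0$, it is enough to show that
$\delta_i-\delta_{i-1}\ge\delta_1-\delta_0$. If $2j_i+1$ and $2j_{i-1}+1$ lie on
the same side of $H$, then $\delta_i-\delta_{i-1}=1$. If not, the distances up to
$\delta_i$ are
\[\delta_0,\quad 1-\delta_0,\quad 1+\delta_0,\quad 2-\delta_0,\quad\dots,\]
and $\delta_i+\delta_{i-1}=|L_i|$. When this is odd,
$\delta_i-\delta_{i-1}=1-2\delta_0=\delta_1-\delta_0$. This proves \eqref{e:odd}.

So $t^{\rho_i}\ne t^{\rho_1}$ for $i\ge2$. Lemma~\ref{l:gap}, applied to $-h_s$ and
$T$, gives $\n=\gl(V)$.

\medskip\noindent\emph{Inequivalence.}
Let $V'=X(3\cdot c,d')$ be equivalent to $V$, and mark its data with primes. By
Lemma~\ref{l:hodge}, the equivalence matches all of the gradings modulo scalars. So
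the first non-constant grading occurs at the same power $s$ of $2$, and $g=g'$. If
$g<N-1$, then $D=D'$. Together with $b-a=b'-a'$, this gives $(a,b)=(a',b')$.

Let $g=N-1$. A duality gives $\rho_i\equiv\rho'_{N-i}\pmod r$. If $N\ge3$, then
$L_{N-1}$ and $L'_{N-1}$ are odd, and \eqref{e:odd} gives the contradiction
\[\alpha_1=\alpha'_{N-1}>\alpha'_1=\alpha_{N-1}>\alpha_1 .\]
So in all cases $\rho_i\equiv\rho_i'\pmod r$ for every $i$. Now $\rho_1=2uL_1$,
where $u=\max(j_0,j_1)$ satisfies $0<u<r/2$. Hence $j_0=j_0'$. From
$\alpha_i=\alpha_i'$ we obtain $\delta_i=\delta_i'$ for all $i$, and thus
$j_i=j_i'$ because $H\notin\Z$. Again $(a,b)=(a',b')$. In both cases $d=d'$ by
Lemma~\ref{l:dim}(1).

\subsection{The inductive step}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The case $n=3$ has been proved. Let $n\ge4$ and $V=X(n\cdot c,d)$. If $V$ has one
row, it is dense by induction, so suppose that it has several.

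By induction $\g(V)$ contains $\bigoplus_e\fsl(V_e)$. By Lemma~\ref{l:dim}(3), the
rows are pairwise non-isomorphic irreducible modules for this subalgebra. So a
$\g(V)$-invariant subspace is a sum of left rows. By symmetry it is also a sum of
right rows. Thus $\g(V)$ is irreducible by Lemma~\ref{l:rows}(2).

Some row has dimension at least $2$, so Lemma~\ref{l:trans} applies. Suppose that
the derived algebra is $\fsp(V)$. Then $V$ is self-dual under
$\bigoplus\fsl(V_e)$, so every row has dimension at most $2$. Since $\dim V$ is
even and at most one row is a line, every row has dimension exactly $2$. This
contradicts Lemma~\ref{l:dim}(3). Hence $V$ is dense.

Next suppose that $V$ is equivalent to $V'=X(n\cdot c,d')$, with $d\ne d'$ and
$\dim V\ge2$. Restrict to $B_{n-1}$. The intervals $E=E_n(d)$ and $E'=E_n(d')$ have
the same length. By induction they contain the same rows of dimension at least $2$.
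They are distinct by Lemma~\ref{l:dim}(1), so we may assume $\min E<\min E'$.

The rows $\min E$ and $\max E'$ are then one-dimensional. By
Lemma~\ref{l:dim}(2), we have $n=4$ and $\min E=0$. So $d=c$, the color $c$ is
even, and $E=\{0,\dots,2c\}$. The row $2$ has dimension $3$, so it lies in $E'$.
Hence $E'=\{2,\dots,2c+2\}$, and $2c+2=\min(3c,k)$.

The even order $r=2c+4$ is excluded by hypothesis, so $c=2$. The equivalence
matches the three-dimensional row $2$ with itself, and therefore is not a duality.
It also matches row $0$ with row $6$. The full twist on three strands then gives
$\theta_0=\theta_6$, that is, $t^{12}=1$. But $r$ is odd and greater than $6$, or
else $r\ge42$. This contradiction completes the induction.
\end{proof}

\subsection{Unequal colors}

\begin{proof}[Proof of Theorem~\ref{th:mixed}]
Let $A_{ij}$ be the standard generators of $\PB_n$. For distinct colors $e,e'$ of
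the same parity, $\theta_e/\theta_{e'}$ is a non-trivial power of $t$. Indeed, the
exponent is $\frac{e-e'}2\bigl(\frac{e+e'}2+1\bigr)$, and neither factor vanishes
modulo $r$.

\medskip\noindent\emph{Denseness for $n=3$.}
Let $N=\dim V\ge2$. Let $C$ and $\tilde C$ have eigenvalue $(m+1)^2/4$ at color $m$
in the bases $v$ and $w$. If $r=\infty$, they lie in $\g(V)$. They generate
$\gl(V)$ modulo scalars exactly as in Section~\ref{s:large}.

Let $r$ be prime, so that $N\le(r-1)/2$. Take $t^{1/4}$ to be a power of $t$. Put
$\pi=t-1$, and let $R$ be the localization of $\Z[t]$ at $\pi$. It is a discrete
valuation ring with residue field $\F_r$, in which $[1],\dots,[r-1]$ are units.
These are the only denominators of the recoupling coefficients \cite{KL}. So $v$
and $w$ span the same $R$-lattice $\Lambda$. After rescaling the twists,
\[T\equiv1+\pi C,\quad \tilde T\equiv1+\pi\tilde C\pmod{\pi^2},\qquad
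\tilde x\equiv-2-\pi^2\tilde C\pmod{\pi^3}.\]
By \eqref{e:tri}, the reduction of $\tilde C$ is tridiagonal in $v$, with non-zero
off-diagonal entries. On the corresponding matrix units, $\ad C$ has the
eigenvalues $\pm(m+2)$. These are distinct and non-zero in $\F_r$, because $m+2$
has fixed parity and lies in $[2,r-2]$. So the reductions of $C$ and $\tilde C$
generate a Lie algebra containing $\fsl(N,\F_r)$, which is simple.

The space $\g(V)\cap\fsl(V)$ is defined over $\Q(t)$. Its intersection with
$\End(\Lambda)$ reduces to a subspace of $\fsl(N,\F_r)$ of the same dimension. This
subspace is stable under $(\Ad T-1)/\pi\equiv\ad C$, and likewise under
$\ad\tilde C$. So it is zero or everything. The $i$-fold group commutator of $T$
with $\tilde T$ is
\[1+\pi^{i+1}(\ad C)^i\tilde C\pmod{\pi^{i+2}},\]
and it is not scalar modulo $\pi^{i+2}$. These commutators are therefore
projectively distinct. The image is infinite, and $V$ is dense.

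\medskip\noindent\emph{Inequivalence for $n=3$.}
The eigenvalues of $A_{ij}$ are proportional to $t^{(m+1)^2/4}$, where $m$ runs over
an interval of $N$ colors. An equivalence preserves the exponents up to translation
and sign. It therefore preserves their variance, computed in $\Q$ or in $\F_r$.

Let $M$ be the mean of $m+1$. The variance is $M^2(N^2-1)/12$ plus a term that
depends only on $N$. The integer $M$ lies strictly between $0$ and $r$, and its
parity is fixed. So the variance determines $M$. Thus each $A_{ij}$ has the same
spectrum on two equivalent spaces $V$ and $V'$. The product of the three $A_{ij}$
is the full twist. Taking determinants gives $\theta_d^N=\theta_{d'}^N$, so $d=d'$.

\medskip\noindent\emph{Denseness for $n\ge4$.}
We may assume that $V$ has several rows. We first show that $V$ is not dual to any
$V'=X(c_1,\dots,c_n,d')$, including $V$ itself.

A duality matches the rows, $e\mapsto e^*$, with $\theta_e\theta_{e^*}$ constant.
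By induction $e^*=e$ whenever $\dim V_e\ge2$. The numbers $\theta_e^2$ are
distinct, so there is at most one such row. By Lemma~\ref{l:rows}(3) there is
exactly one, and every other row of $V$ or $V'$ is $e\pm2$. But
$\theta_{e\pm2}^2\ne\theta_e^2$, and $\theta_{e-2}\theta_{e+2}=t^2\theta_e^2$. So
there is no duality.

The rows are irreducible and have distinct twists. By Lemma~\ref{l:rows}(2),
$\PB_n$ acts irreducibly. Hence $V$ is a semisimple $\g(V)$-module, and $\PB_n$
permutes its isotypic components transitively. If $A_{ij}$ had a cycle of length
$\ell>1$, its spectrum would contain a coset of the $\ell$th roots of unity. This
forces $\ell=r$, whereas $A_{ij}$ has fewer than $r$ eigenvalues. So $V$ is
isotypic.

A row of dimension at least $2$ occurs exactly once under
$\bigoplus\fsl(V_e)\subseteq\g(V)$. So $\g(V)$ is irreducible, and
Lemma~\ref{l:trans} applies. The symplectic case is excluded because $V$ is not
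self-dual.

\medskip\noindent\emph{Inequivalence for $n\ge4$.}
Let $V'$ be equivalent to $V$, with $\dim V\ge2$. A duality is possible only if $V$
has one row. That row is then self-dual by induction, so it has dimension $2$, and
the duality is also an isomorphism up to a character. Thus $V'\cong V\otimes\psi$.

By denseness some $A_{ij}$ is not scalar, so two adjacent colors occur around
strands $i,j$. Choose any third strand $l$. By Lemma~\ref{l:rows}(1), the
restriction of $V$ to these three strands contains a space $X(c_i,c_j,c_l,e)$ of
dimension at least $2$. The generators $A_{il}$ and $A_{jl}$ are not scalar on it.
Repeating the argument, every triple of strands has such a constituent.

By the case $n=3$, the isomorphism matches each such constituent with the one of
the same color $e$. A dense representation is not isomorphic to its twist by a
non-trivial character. So $\psi(A_{ij})=1$ for all $i,j$. The full twist now gives
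$\theta_d=\theta_{d'}$, and $d=d'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:unitary}]
At these values of $t$ the invariant Hermitian forms are definite. A closed
subgroup of $\prod\PU(X)$ is real algebraic, and its complex Zariski closure is its
complexification. If that closure is $\prod\PGL(X)$, the subgroup has full
dimension, so it is the whole connected group.
\end{proof}

\section{Other results}\label{s:other}

The following examples show that some restriction on $r$ is needed in both
theorems.

\begin{proposition}
The projective image is finite in each of these two-dimensional cases:
\begin{enumerate}
\item $B_3$ acting on $X(3\cdot c,3c-2)$, for any $c\ge1$ and $r=10c$;
\item $\PB_3$ acting on $X(1,2,4,5)$, for $r=15$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The rows are $2c-2$ and $2c$. A braid generator has eigenvalue ratio $-t^c$,
which has order $5$. So the image is a quotient of the $(2,3,5)$ triangle group.

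(2) Take $t=e^{2\pi i/15}$. The three twists have eigenvalue ratios $t^3,t^5,t^6$.
They act in $\PU(2)\cong\mathrm{SO}(3)$ as rotations with product $1$. By
Lemma~\ref{l:unc}(1) they have no common axis. Their axes thus form a spherical
triangle with angles $\pi/5,\pi/3,2\pi/5$, each possibly replaced by its
supplement.

Passing to a neighboring triangle replaces two angles by their supplements. So we
may take the angles to be $(\pi/5,\pi/3,2\pi/5)$ or $(\pi/5,\pi/3,3\pi/5)$. The
first triple has sum less than $\pi$. The second is an icosahedral triangle in
Schwarz's list \cite{Sw}.
\end{proof}

For a given color $c$, the largest exceptional order in Theorem~\ref{th:main} is
therefore at least $10c$ and less than $7c(c+1)$. For $c=1$ it is $10$, by
\cite{Ku}. Our Hodge-theoretic argument needs $t^2$ to be a Galois conjugate of
$t$, and we leave open the exact list of even exceptions when $c\ge2$.

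\end{document}
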